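\documentclass[pre,aps,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pr}{par}
\begin{document}
\title{Exact threshold for pattern retrieval in sparse attractor neural networks,
beyond the non-backtracking operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hopfield network with $P$ patterns on a random graph of mean degree $c$, the
eigenvalues of the non-backtracking operator that carry the patterns can leave the bulk
only if $c>P$. We determine when the patterns can be retrieved from the couplings by any
method. For every sufficiently large fixed $P$ the threshold is
$c_*=2(P-1)\ln2/(H_P-\ln2)$, where $H_P$ is the entropy of the binomial distribution
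$\mathrm{Bin}(P,1/2)$, up to a window of width $e^{-\Omega(P/\ln P)}$. Below the window no
estimator has positive overlap with any pattern. Above it all patterns are retrieved
simultaneously on all but a fraction $e^{-\Omega(P/\ln P)}$ of the neurons. Since
$c_*\sim4P/\log_2P$, this improves on the spectral threshold by an unbounded factor, and
no topology chosen independently of the patterns does better. The proof classifies the
fixed points of Belief Propagation. Our estimator is not computationally efficient.
\end{abstract}
\maketitle

\section{Introduction}
The Hopfield model \cite{Hopfield} is an Ising model whose couplings store $P$ binary
patterns. Its version on a random graph with finite mean degree $c$ is a standard model of
associative memory with few synapses per neuron \cite{WC}. One can ask whether the patterns
attract the dynamics, and one can ask whether they can be read off a given instance of the
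couplings. This paper is about the second question. We call it retrieval, as in the
single-instance problem of \cite{Zhang}; it is called reconstruction in \cite{Goldt}.

Zhang \cite{Zhang} linearized Belief Propagation (BP) for the Ising model and obtained a
weighted form of the non-backtracking operator of \cite{Krzakala}. He computed its bulk
radius and outliers, and proposed to retrieve all patterns at once from the outlying
eigenvectors. Related operators were later used for matrix completion \cite{SKZ,BCN}.
Extending \cite{BLM}, Stephan and Massouli\'e \cite{SM} located the outliers and bounded
the bulk rigorously for general weights. As we show below, this approach stops at $c=P$,
whatever the temperature or the weights.

Spectral thresholds need not be optimal. In block models with many groups, exhaustive search
works below them \cite{Banks,AS}, although those bounds do not give the exact threshold.
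Under a convexity assumption, thresholds of this kind are characterized by a variational
problem over BP messages \cite{CKPZ}. Retrieval from fully connected Hebbian matrices has
been studied by message passing \cite{Goldt}, decimation \cite{CM} and semidefinite
programming \cite{KT}. Hypercube coordinates are recovered from a different kind of sparse
data in \cite{BMW}. Finally, retrieving one neuron whose neighbors are all known is the
coin-weighing problem of Erd\H os and R\'enyi \cite{ER}, which needs about $2P/\log_2P$
measurements. We know of no earlier work that determines the retrieval threshold of the
Hopfield model at finite connectivity.

Our purpose is to locate this threshold, for large fixed $P$, with an exponentially small
error. The transition is all-or-nothing, in the terminology of \cite{RXZ}: the best overlap
jumps from exactly zero to almost one. We use several standard tools, namely the cavity scheme
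of \cite{ASS}, pinning \cite{Montanari,CKPZ}, and integration of the entropy along $c$
as in \cite{MMU}. The new part is a classification of all BP fixed points, which needs no
convexity assumption.

In Section~\ref{sec:bp} we state the result and bound the entropy of the patterns in terms of
BP fixed points. Section~\ref{sec:fp} classifies these fixed points.
In Section~\ref{sec:thr} we deduce the threshold and the bound for other topologies.
Section~\ref{sec:dis} discusses what remains open.

\section{Belief Propagation for the patterns of Hopfield model}\label{sec:bp}
Let $\xi^1,\dots,\xi^P\in\{\pm1\}^n$ be independent uniform patterns. Neuron $i$ carries
the vector $x_i=(\xi_i^1,\dots,\xi_i^P)\in Q=\{\pm1\}^P$. On the edges of an independent
random graph $G(n,c/n)$, Hebb's rule gives
\[
 J_{ij}=\frac1P\sum_\mu\xi_i^\mu\xi_j^\mu=1-\frac2P\,d(x_i,x_j),
\]
where $d$ is the Hamming distance. The data $\mathcal J$ consist of the graph and these
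couplings. They do not change when all $x_i$ are multiplied by the same signed permutation
matrix $\Pi$, so retrieval is always meant up to $\Pi$. We let $n\to\infty$ with $P$ and $c$ fixed.

Consider first the non-backtracking operator with weights $w(J_{ij})$; in \cite{Zhang},
$w(J)=\tanh\beta J$. The pattern eigenvalue and the bulk radius are
$\mu_{\rm H}=c\,\E[w(J_{ij})\xi_i^1\xi_j^1]$ and $R_{\rm H}=(c\,\E w(J)^2)^{1/2}$.
By symmetry $\mu_{\rm H}=c\,\E[w(J)J]$. As $\E J^2=1/P$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ks}
 \mu_{\rm H}^2\le \frac cP\,R_{\rm H}^2 .
\end{equation}
So the criterion $|\mu_{\rm H}|>R_{\rm H}$ requires $c>P$.

The true threshold involves the parity $\pr(x)=\prod_\mu x^\mu$. Every coupling reveals
$\pr(x_i)\pr(x_j)=(-1)^{d(x_i,x_j)}$, so the parities are known throughout the giant
component, up to one sign. Given the parities, a neuron has entropy $N$ and a coupling has
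entropy $H_0$, where
\[
 N=(P-1)\ln2,\qquad H_0=H\big(\mathrm{Bin}(P,\tfrac12)\big)-\ln2 .
\]
The entropies of $n$ neurons and of $cn/2$ couplings balance at
\begin{equation}
 c_*=\frac{2N}{H_0}\sim\frac{4P}{\log_2P}.
\end{equation}

\begin{theorem}\label{thm}
There are absolute constants $\kappa>0$ and $P_0$ such that the following holds for every
$P\ge P_0$, with $\varepsilon=e^{-\kappa P/\ln P}$.

(i) If $c<c_*-\varepsilon$, then for every unit vector $v\in\mathbb R^n$ computed from
$\mathcal J$ and every $\mu$, we have $\frac1n\E\langle v,\xi^\mu\rangle^2\to0$.

(ii) If $c>c_*+\varepsilon$, let $\hat x\in Q^n$ be chosen uniformly among the configurations
that reproduce the observed couplings. Then
\begin{equation}\label{eq:all}
 \limsup_{n\to\infty}\ \E\min_\Pi\frac1n\#\{i:\hat x_i\ne\Pi x_i\}\le\varepsilon .
\end{equation}

(iii) On any sequence of graphs independent of the patterns, an estimator can satisfy
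\eqref{eq:all} only if the expected mean degree is at least $c_*-P\varepsilon-o(1)$.
\end{theorem}

The error in \eqref{eq:all} has the best possible form near $c_*$, because a fraction
$e^{-c}$ of the neurons is isolated.

We now set up BP. Its variables are the vectors $x_i$, rather than the spins of the Ising model.
A \emph{belief} is a probability distribution $\pi$ on $Q$ supported in one parity class.
A \emph{belief law} is a distribution $\rho$ of beliefs whose mean is uniform on $Q$.
We write $(\pi,Y)$ for a pair with $\pi\sim\rho$ and $Y\sim\pi$, so that $Y$ is uniform. Put
$p_{z,\pi}(j)=\pi\{y:d(z,y)=j\}$.

Let $x$ be uniform on $Q$, let $(\pi_a,Y_a)_{a\ge1}$ be independent copies of $(\pi,Y)$,
independent of $x$, and put $K_a=d(x,Y_a)$. The posterior of $x$ given its parity and
$(\pi_a,K_a)_{a\le k}$ is
\begin{equation}
 \pi^{(k)}(z)\propto\one\{\pr z=\pr x\}\prod_{a\le k}p_{z,\pi_a}(K_a).
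\end{equation}
Let $T\rho$ be the law of $\pi^{(\Delta)}$, where $\Delta$ is an independent Poisson variable
of mean $c$. A \emph{fixed point} is a belief law with $T\rho=\rho$. Define
\[
 s(\rho)=\E H(\pi),\qquad h_1=H(K_1\mid x,\pi_1),\qquad
 h_2=H\big(d(Y_1,Y_2)\mid\pi_1,\pi_2\big).
\]
The difference $\gamma=h_2-h_1$ is the mutual information between $Y_1$ and $d(Y_1,Y_2)$
given $\pi_1,\pi_2$. Conditioning also on the independent variable $Y_2$ can only increase it,
so $0\le\gamma\le h_1$. The Bethe entropy is
\begin{equation}
 \Phi(\rho)=s(T\rho)-\frac c2\,\Gamma,\qquad \Gamma=2h_1-h_2=h_1-\gamma\ge0 .
\end{equation}
At the \emph{paramagnetic} fixed point every belief is uniform on its parity class. There
$h_1=h_2=H_0$ and $\Phi=N-cH_0/2$.

Let $S_n(c)$ be the entropy of $(x_1,\dots,x_n)$ given $\mathcal J$ and all parities.

\begin{proposition}\label{prop:cav}
For all $P$ and $c$, $\ \limsup_nS_n(c)/n\le\sup\{\Phi(\rho):\rho\text{ is a fixed point}\}$.
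\end{proposition}

\begin{proof}
Let $\tau$ be uniform on $\{0,\dots,\tau_0-1\}$, and reveal also $\tau$ and
$x_1,\dots,x_\tau$. The resulting entropy $F_n$ differs from $S_n$ by at most $\tau_0N$. Hence
$\limsup S_n/n\le\limsup(F_{n+1}-F_n)$ for every $\tau_0$.

Let $\mathcal D$ be the data, including parities and revealed neurons, on the graph
$G'=G(n,c/(n+1))$. Let $\sigma_j\in[0,N]$ be the entropy of $x_{j+1}$ given $G'$, its couplings,
the parities and $x_1,\dots,x_j$. By exchangeability $\sigma_j$ is nonincreasing. For
$k$ unrevealed neurons, the relative entropy of their joint posterior with respect to the
product of its marginals has mean
\[
 \E\sum_{j<k}(\sigma_\tau-\sigma_{\tau+j})\le k^2N/\tau_0 .
\]
Choose a sequence with $\tau_0\to\infty$ and $n\ge\tau_0^2$ along which
$\liminf(F_{n+1}-F_n)\ge\limsup S_n/n$. Along it, any fixed number of randomly chosen neurons
are asymptotically independent given $\mathcal D$. By compactness we may assume that the empirical
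distribution $\rho_n$ of the $n$ posterior marginals converges in law to a random $\rho$.
The mean of $\rho$ is uniform, by the law of large numbers for the $x_i$.

The graph $G(n,c/n)$ arises from $G'$ by adding random edges, whose number is asymptotically
Poisson with mean $c/2$. The graph $G(n+1,c/(n+1))$ arises by adding one neuron, whose degree
is asymptotically Poisson with mean $c$. Revealing new couplings lowers the entropy by their
own conditional entropy. Therefore, with $F'=H(x_1,\dots,x_n\mid\mathcal D)$,
\[
 F_n=F'-\frac c2\,\E h_2(\rho)+o(1),\qquad
 F_{n+1}=F'+N-\E\big[N+ch_1(\rho)-s(T\rho)\big]+o(1).
\]
The bracket is $H(K_1,\dots,K_\Delta\mid\pr x,\Delta,\pi_1,\dots,\pi_\Delta)$, by the chain rule.
The limits are justified because $h_1,h_2,s$ and $T$ are weakly continuous and each
coupling has bounded entropy. (A posterior is discontinuous only where its normalization
vanishes, and it is weighted by that normalization.) Thus $F_{n+1}-F_n\to\E\Phi(\rho)$.

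It remains to prove $T\rho=\rho$. A random old neuron is asymptotically independent of the
neighbors of the new one, so its marginal changes by $o(1)$ in probability. Hence the empirical
distribution $\rho_n'$ of marginals in the larger system has the same limit as $\rho_n$,
jointly with it. Given $\mathcal D$, the marginal $\pi'$ of the new neuron has asymptotic law
$T\rho_n$. For continuous $F$ and $f$, exchangeability gives
$\E[F(\rho_n')f(\pi')]=\E[F(\rho_n')\int f\,d\rho_n']+o(1)$. In the limit,
\[
 \E\Big[F(\rho)\Big(\int f\,d(T\rho)-\int f\,d\rho\Big)\Big]=0 .
\]
Taking $F$ equal to the second factor, and $f$ in a countable dense set, gives
$T\rho=\rho$ almost surely.
\end{proof}

\section{Fixed points of Belief Propagation}\label{sec:fp}
In this section $|c-c_*|\le1$ and $P$ is large. Asymptotic notation refers to
$P\to\infty$ and is uniform in $c$ and $\rho$. The letter $C$ denotes absolute constants.
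With $\Lambda=\ln(P+1)$ we have $H_0=\Lambda/2+O(1)$, and so
\begin{equation}\label{eq:cl}
 c\Lambda=(4+o(1))N .
\end{equation}
We prove the following.

\begin{proposition}\label{prop:fp}
Every fixed point is paramagnetic, or has $\Phi<0$, or has $s(\rho)\le e^{-\Omega(c)}$.
Hence every fixed point satisfies $\Phi\le\max(N-cH_0/2,\varepsilon_0)$, where
$\varepsilon_0=e^{-\Omega(P/\ln P)}$ depends only on $P$.
\end{proposition}

\subsection{Scale of a belief}
A belief can be uncertain in two ways: it can be spread over a large Hamming ball, or over
several distant clusters. We measure both. Let $\mathcal R=\{1,2,4,\dots\}$, stopped at
the first power of two above $P$. For $r'\in\mathcal R$ put
$m_{r'}(\pi,y)=\pi\{y':d(y,y')<r'\}$, and define
\[
 u(\pi,y)=\min_{r'\in\mathcal R}\Big(\ln\frac1{m_{r'}(\pi,y)}+\frac12\ln r'\Big).
\]
Let $r$ be the smallest minimizer and $m=m_r$. Then $\frac12\ln r\le u\le\frac12\ln(2P)$.
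Below, $u,r,m$ are evaluated at $(\pi,Y)$. We also put
\[
 W=-\ln\pi(Y),\qquad g=-\ln p_{x,\pi}\big(d(x,Y)\big),\qquad t=\frac{2\,\E u}{\Lambda},
\]
with $x$ uniform and independent. Thus $\E W=s(\rho)$ and $\E g=h_1$.

\begin{lemma}\label{lem:scale}
For every belief law:

(a) $\E e^{u-g}\le C\Lambda$.

(b) $\Pb(W>2r\Lambda)\le e^{-\Lambda}$.

(c) $\E|g-u|=O(\ln\Lambda)$, and $\E[g\mid x]\le t\Lambda+O(\ln\Lambda)$ for every $x$.

(d) $\Gamma\ge\frac12\E\ln\min(r_1,r_2)-O(\ln\Lambda)$, where $r_1,r_2$ are independent copies of $r$.
\end{lemma}

\begin{proof}
(a) If $d(y,y')=D\ge1$, then $d(x,y)-d(x,y')$ is a sum of $D$ independent signs. It vanishes
with probability
\begin{equation}\label{eq:lo}
 \beta_D\le\min\big(\tfrac12,(1+D)^{-1/2}\big).
\end{equation}
Grouping the points $y'$ into dyadic shells around $Y$ gives
$\E[e^{-g}\mid\pi,Y]\le\sqrt2\sum_{r'}m_{r'}/\sqrt{r'}\le C\Lambda e^{-u}$.

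(b) Let $V_{r'}\le(P+1)^{r'-1}$ be the number of points at distance less than $r'$ from a
given point. Then $q(y)=|\mathcal R|^{-1}\sum_{r'}m_{r'}(\pi,y)/V_{r'}$ is a probability distribution on $Q$,
so $\Pb\big(\pi(Y)<e^{-\Lambda}q(Y)\big)\le e^{-\Lambda}$. Outside this event,
\[
 W\le\Lambda+\ln|\mathcal R|+(r-1)\Lambda+\ln(1/m)\le2r\Lambda .
\]

(c), (d) Draw $Z_1,Z_2,\dots$ from $\pi$, independently of each other and of $Y$. Let $j$ be the first
index with $d(Z_j,Y)<r$. Given $(\pi,Y)$ it is geometric with mean $1/m\le\sqrt{2P}$.
Coding $j$ with weights proportional to $1/(j\ln^2(j+1))$ and applying Jensen's inequality gives
\[
 H(r,j)\le\E\ln(1/m)+O(\ln\Lambda).
\]
Let $\tilde Y$ be an independent sample from the law of $Y$ given $(\pi,Z,r,j)$. It is
marginally uniform, and $d(Y,\tilde Y)<2r$. We use one more fact: if $R$ is integer valued,
$\bar r\ge1$ is a discrete variable and $\E[R^2/\bar r]=O(1)$, then
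$H(R\mid\bar r)\le\frac12\E\ln\bar r+O(1)$. This follows by coding $R$ with weights
proportional to $(1+R^2/\bar r)^{-1}$.

For $R=d(x,Y)-d(x,\tilde Y)$, averaging over $x$ gives $\E[R^2/r]\le2$. Hence
\[
 h_1\le H(r,j)+H(R\mid r)\le\E u+O(\ln\Lambda).
\]
By (a), $\E(u-g)_+=O(\ln\Lambda)$. These two bounds give the first claim of (c). For fixed
$x$ we use $|d(x,Y)-d(x,Z_j)|<r$ instead. This gives
$\E[g\mid x]\le H(r,j)+\E\ln(2r)\le2\E u+O(\ln\Lambda)$.

For two independent copies write
\[
 d(Y_1,Y_2)-d(\tilde Y_1,\tilde Y_2)
 =\big[d(Y_1,Y_2)-d(\tilde Y_1,Y_2)\big]+\big[d(\tilde Y_1,Y_2)-d(\tilde Y_1,\tilde Y_2)\big].
\]
The vector $Y_2$ is uniform and independent of the first copy, and $\tilde Y_1$ is uniform and
independent of the second. So the square of the left side, divided by $\max(r_1,r_2)$, has mean at
most $8$. Therefore
\[
 h_2\le2\E\ln(1/m)+\tfrac12\E\ln\max(r_1,r_2)+O(\ln\Lambda).
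\]
Subtracting this from $2h_1\ge2\E u-O(\ln\Lambda)$ proves (d).
\end{proof}

\subsection{Adding synapses one at a time}
Let $W_k=-\ln\pi^{(k)}(x)$ and $s_k=\E W_k$, so that $W_0=N$. Bayes' rule gives
\[
 W_{a-1}-W_a=g_a'-g_a .
\]
Here $g_a=-\ln p_{x,\pi_a}(K_a)$, and $e^{-g_a'}$ is the probability of the observed value of $K_a$ given
$\pi^{(a-1)}$ and $\pi_a$. Both $g_a$ and $g_a'$ are nonnegative with mean at most $H_0$. Since $K_a$ takes at most
$P+1$ values, $\E[e^{g_a}\mid x]\le P+1$ and $\E e^{g_a'}\le P+1$.

\begin{lemma}\label{lem:seq}
For every belief law and every $k\le2c$,
\begin{equation}\label{eq:seq}
 \E\big(W_k-(M_k)_+\big)_+=o(c),\qquad
 M_k=N-k\Big(\frac\Lambda2-11\ln\Lambda\Big)+\sum_{a\le k}g_a .
\end{equation}
Moreover $\E\big|W_\Delta-(2t-1)_+N\big|=o(N)$.
\end{lemma}

\begin{proof}
Let $w_0=P/\Lambda^2=o(c)$. We first show that $g_a'$ is almost always large while
$W_{a-1}>w_0$. Put $U=u(\pi^{(a-1)},x)$ and $g''=-\ln p_{Y_a,\pi^{(a-1)}}(K_a)$. The law of
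$\pi^{(a-1)}$ is a belief law, $x$ is a sample from $\pi^{(a-1)}$, and $Y_a$ is uniform and
independent of both. So Lemma~\ref{lem:scale} applies, and we have three estimates.
\begin{itemize}
\item By (b), except with probability $e^{-\Lambda}$, the inequality $W_{a-1}>w_0$ implies
$U\ge\Lambda/2-2\ln\Lambda$.
\item By (a), $\Pb(g''<U-5\ln\Lambda)\le C\Lambda^{-4}$.
\item The variable $e^{-g''}$ is the probability of $K_a$ when $Y_a$ is also given. Thus
$\E e^{g''-g_a'}\le1$, and $\Pb(g_a'<g''-4\ln\Lambda)\le\Lambda^{-4}$.
\end{itemize}
Hence $\zeta_a=(\Lambda/2-11\ln\Lambda-g_a')_+\one\{W_{a-1}>w_0\}$ has mean $O(\Lambda^{-3})$.

If $W_l>w_0$ for all $l\le k$, then $W_k\le M_k+\sum_{a\le k}\zeta_a$. Otherwise
$W_k\le w_0+\max_{l\le k}(W_k-W_l)$. For $l\le k$ we have
$\E e^{W_k-W_l}=\E[\pi^{(l)}(x)/\pi^{(k)}(x)]\le1$. So the maximum, which is nonnegative, has mean at most
$\ln(k+1)$. This proves \eqref{eq:seq}.

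Now take $k=\lfloor c\rfloor$. By Lemma~\ref{lem:scale}(c), Chebyshev's inequality for the
independent variables $u(\pi_a,Y_a)$, and \eqref{eq:cl}, we have $\E|M_k-(2t-1)N|=o(N)$. Also
$\E|W_\Delta-W_k|=O(\sqrt c\,\Lambda)$. Therefore $\E(W_\Delta-(2t-1)_+N)_+=o(N)$.
In the other direction $W_\Delta\ge0$ and
$\E W_\Delta\ge N-c(H_0-h_1)=(2t-1)N-o(N)$. The last claim follows.
\end{proof}

From now on $\rho$ is a fixed point. Then $(\pi^{(\Delta)},x)$ has the law of $(\pi,Y)$, so $W_\Delta$ has the law of $W$ and
\begin{equation}\label{eq:gain}
 \gamma=\E(g'_{\Delta+1}-g_{\Delta+1})=\E(W_\Delta-W_{\Delta+1}).
\end{equation}
We set $\delta=10^{-4}$ and treat three ranges of $t$.

\subsection{Paramagnetic fixed point: $t\ge1/2+\delta$}
By Lemma~\ref{lem:seq}, $W\ge\delta N$ with probability $1-o(1)$. By Lemma~\ref{lem:scale}(b),
$u\ge\Lambda/2-O(\ln\Lambda)$ with probability $1-o(1)$, so $t\ge1-o(1)$. Applying
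Lemma~\ref{lem:seq} again, the information $I=N-s(\rho)$ is $o(N)$. We show by a contraction argument that $I=0$.

For a belief $\pi$, let $f$ be its density with respect to the uniform distribution on its
parity class, and let $\langle\cdot\rangle$ be the average over that class. Put
$\psi(f)=f\ln f-f+1$ and $I(\pi)=\langle\psi(f)\rangle$, so that $I=\E I(\pi)$. Let
$p(j)=2^{1-P}\binom Pj$, which is the distribution of a distance given its parity. Define
\[
 \chi(\pi)=\E_x\sum_j\frac{p_{x,\pi}(j)^2}{p(j)}-1,\qquad A=e^{P/20}.
\]

\begin{lemma}\label{lem:chi}
If $f\le2A$, then $\chi(\pi)\le C\,I(\pi)/P$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be independent samples from $\pi$, at even distance $D$. Then
$\chi(\pi)=\E\varphi(D)-1$, where
\[
 \varphi(D)=\frac12\sum_j\binom D{D/2}\binom{P-D}{j-D/2}\binom Pj^{-1}=\frac{P+1}{2(D+1)} .
\]
The sum is evaluated with $\binom Pj^{-1}=(P+1)\int_0^1z^j(1-z)^{P-j}dz$. The same integral
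gives
\[
 \varphi(d(y,y'))=\frac12\sum_{S\subseteq\{1,\dots,P\}}\binom P{|S|}^{-1}\prod_{\mu\in S}y^\mu y'^\mu
\]
for $y,y'$ of equal parity. On a parity class, complementary sets $S$ give the same term. So $\varphi$ is a
positive definite kernel, with eigenvalue $1$ on constants and eigenvalues at most $1/P$
on functions of mean zero. Its quadratic form at $f-1$ equals $\chi(\pi)$.

Put $\alpha=\langle(f-2)_+\rangle\le1$ and, if $\alpha>0$, consider the density $\nu=(f-2)_+/\alpha$.
Then $f-1=f_0+\alpha(\nu-1)$, where $f_0$ is the centered version of $\min(f,2)$.
The functions $(\min(f,2)-1)^2$, $(f-2)_+$ and $(f-2)_+\ln(f-2)_+$ are all at most $C\psi(f)$. Hence
\[
 \chi(\pi)\le CI(\pi)/P+2\alpha^2\chi(\nu),\qquad
 \alpha\le CI(\pi),\qquad\alpha^2I(\nu)\le CI(\pi).
\]

To bound $\chi(\nu)$, take $Y,Y'$ from $\nu$ and put $\omega=\langle Y,Y'\rangle/P=1-2D/P$. We have
\[
 \varphi(D)\le(1+1/P)(1+\omega+2\omega^2)+P\,\one\{\omega>1/2\}.
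\]
For a unit vector $v$, the average of $e^{(v\cdot y)^2/4}$ over a parity class is at most
$2\sqrt2$. The entropy inequality then gives $\E(v\cdot Y)^2\le C(I(\nu)+1)$. This bounds both
$\E\omega=|\E Y|^2/P$ and $\E\omega^2$ by $C(I(\nu)+1)/P$. Finally $\nu\le2A/\alpha$, so
$\Pb(\omega>1/2)\le4Ae^{-P/8}/\alpha$ by Hoeffding's inequality. Altogether
$\alpha^2\chi(\nu)\le CI(\pi)/P$.
\end{proof}

The part of the density above $A$ is measured by the convex functional
$B(\pi)=\langle(f-A)_+\rangle$. Put $b=\E B(\pi)$. Since $\psi(f)\ge(f-A)_+\ln A$, we have
$b\le20I/P=o(1)$.

We give BP more information by sometimes disclosing a neighbor's value $Y$. If $B(\pi)>1/2$ we always disclose it.
Otherwise we disclose it with probability $(1-A/f(Y))_+$. The total probability of disclosure is at most $2b$.
Let $\tilde\pi$ be the updated belief. For an undisclosed neighbor it has density
$\min(f,A)/(1-B)\le2A$, and
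\[
 (1-B)I(\tilde\pi)\le I(\pi)-B\ln A+B\le I(\pi).
\]
By Lemma~\ref{lem:chi}, $\E[\chi(\tilde\pi);\text{undisclosed}]\le CI/P$.

Let $\Qb$ be the measure under which $x,\Delta$ and the $\tilde\pi_a$ keep their law, while the $K_a$
are drawn independently from $p$ with the correct parities. The true law has density
\[
 L=\prod_{a\le\Delta}\frac{p_{x,\tilde\pi_a}(K_a)}{p(K_a)}=L_0L_1
\]
with respect to $\Qb$, where $L_0$ collects the undisclosed neighbors and $L_1$ the disclosed ones.
Let $\bar L$ be the average of $L$ over $x$ in its parity class, with the observations held fixed.
The improved posterior has density $L/\bar L$ at $x$. Both $\E\ln\bar L$ and $\E\ln(L/\bar L)$
are nonnegative. Extra information can only increase the means of the convex functionals
$I(\cdot)$ and $B(\cdot)$. The fixed-point equation therefore gives
\begin{align}
 I&\le\E\ln L\le c\,(CI/P+2b\Lambda),\label{eq:I}\\
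 b&\le\Pb(L/\bar L>A)\le\Pb(\bar L<A^{-1/2})+\Pb(L_0>A^{1/4})+\Pb(L_1>A^{1/4}).\label{eq:b}
\end{align}
In \eqref{eq:I} we bounded the contribution of an undisclosed neighbor by $\chi(\tilde\pi)$.
A disclosed neighbor contributes $H_0\le\Lambda$.

The first term of \eqref{eq:b} is at most
\[
 A^{-1/2}\,\Qb(\bar L<1/2)\le CA^{-1/2}\,\E_\Qb\psi(\bar L)\le CA^{-1/2}\,\E\ln L .
\]
By \eqref{eq:I} this is $o(cI/P^2+b)$.

For the second term, let
$\chi_x=\E[\sum_jp_{x,\tilde\pi}(j)^2/p(j)-1;\text{undisclosed}\mid x]$. Since $\Delta$ is Poisson,
$\E_\Qb[(L_0-1)^2\mid x]=e^{c\chi_x}-1$. Hence
\[
 \Pb(L_0>A^{1/4}\mid x)\le\min\big(1,\,4A^{-1/4}(e^{c\chi_x}-1)\big)\le160\,c\chi_x/P ,
\]
as one sees by separating the cases $c\chi_x\le P/160$ and $c\chi_x>P/160$. The average
over $x$ is at most $CcI/P^2$.

For the third term, the expected number of disclosed neighbors with $p(K_a)<P^{-3}$ is at most
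$2cb(P+1)P^{-3}=o(b)$. If there is none, then $L_1>A^{1/4}$ requires at least
$P/(240\ln P)=\Omega(c)$ disclosed neighbors. Their number is Poisson with mean at most $2cb=o(c)$,
so by Chebyshev's inequality this has probability $O(b/c)$.

Thus \eqref{eq:b} gives $b\le CcI/P^2$. Inserting this in \eqref{eq:I} gives $I\le CI/\Lambda$.
For large $P$ this forces $I=0$, so $\rho$ is paramagnetic.

\subsection{Intermediate fixed points: $1/10\le t<1/2+\delta$}
By Lemma~\ref{lem:seq}, $s(\rho)\le2\delta N+o(N)$. We show that $\Gamma\ge\Lambda/4000$.
Let $w=P^{1/3}$ and $\alpha=\Pb(W>w)$.

Suppose $\alpha\ge1/25$. By Lemma~\ref{lem:scale}(b), $r\ge w/(2\Lambda)$ with probability at least
$\alpha-o(1)$. Lemma~\ref{lem:scale}(d) then gives
$\Gamma\ge(\alpha^2/6-o(1))\Lambda\ge\Lambda/4000$.

Suppose $\alpha<1/25$. Here we use the fluctuations of the degree. We have
\[
 W_\Delta-W_{\Delta+1}\le\min(W_\Delta,w)-\min(W_{\Delta+1},w)+g'_{\Delta+1}\one\{W_\Delta>w\}.
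\]
The total variation distance between $\Delta$ and $\Delta+1$ is $O(c^{-1/2})$. So the difference
of the two minima has mean $O(w/\sqrt c)=o(1)$. The last term has mean at most $\alpha\Lambda+1$,
because $\E e^{g'_{\Delta+1}-\Lambda}\le1$. By \eqref{eq:gain}, $\gamma\le\Lambda/25+O(1)$.
By Lemma~\ref{lem:scale}(c), $h_1\ge\Lambda/20-o(\Lambda)$. Thus $\Gamma=h_1-\gamma\ge\Lambda/100-o(\Lambda)$.

In both cases \eqref{eq:cl} gives $\Phi\le(2\delta-1/2000+o(1))N<0$.

\subsection{Retrieval fixed points: $t<1/10$}
Take $k_0=\lfloor0.8c\rfloor$ and $k_1=\lfloor0.9c\rfloor$. Given $x$, the $g_a$ are independent
and have second moment $O(\Lambda^2)$. By Lemma~\ref{lem:scale}(c) and \eqref{eq:cl},
\[
 \E[M_{k_0}\mid x]\le(1-1.28+o(1))N<0\qquad\text{for every }x .
\]
Hence $\E(M_{k_0})_+=O(\sqrt c\,\Lambda)=o(c)$, and \eqref{eq:seq} gives $s_{k_0}=o(c)$.
The observations are independent and identically distributed given $x$, so the decrements
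$s_k-s_{k+1}\in[0,\Lambda]$ are nonincreasing. Since $\Pb(\Delta<k_1)=e^{-\Omega(c)}$, we obtain
\[
 s(\rho)=o(c),\qquad \gamma\le\frac{s_{k_0}}{k_1-k_0}+\Lambda\,\Pb(\Delta<k_1)=o(1).
\]

Let $Y'$ be a second independent sample from $\pi$, and put $q=\Pb(Y'\ne Y)$. By \eqref{eq:lo},
\[
 h_1\ge\E(1-e^{-g})=\Pb\big(d(x,Y')\ne d(x,Y)\big)\ge q/2 .
\]
If $q\ge1/100$, then $\Phi\le o(c)-\frac c2\big(\frac1{200}-o(1)\big)<0$.

If $q<1/100$, we decode $x$ from its first $k=k_1$ neighbors. Sample $Y_a'$ from $\pi_a$, and call
$z\in Q$ plausible if $d(z,Y_a')=K_a$ for at least $0.98k$ indices. By Chernoff's bound, $x$ is
plausible with probability $1-e^{-\Omega(c)}$. If $x$ and $z$ are both plausible, then
$d(z,Y_a')=d(x,Y_a')$ for at least $0.96k$ indices. The $Y_a'$ are independent, uniform and independent of $x$.
So for $d(x,z)=D\ge1$ this has probability at most $2^{k/4}\beta_D^{0.96k}$.

We sum over $z$, using \eqref{eq:lo} and $k\Lambda=(3.6+o(1))N$. The ranges
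$D\le\sqrt P$, $\sqrt P<D\le P/\Lambda^2$ and $D>P/\Lambda^2$ contribute at most
\[
 (P+1)^{\sqrt P}\,2^{-0.7k},\qquad e^{P/\Lambda}\,2^{k/4}P^{-0.24k},\qquad
 2^{P+k/4}(\Lambda^2/P)^{0.48k},
\]
respectively. Each is $e^{-\Omega(c)}$; the last equals $e^{(1-1.728+o(1))N}$. By Fano's inequality
$s_{k_1}\le e^{-\Omega(c)}$. Hence
$\Phi\le s(\rho)\le s_{k_1}+N\,\Pb(\Delta<k_1)\le e^{-\Omega(c)}$.
This completes the proof of Proposition~\ref{prop:fp}.

\section{Retrieval threshold and sparsest topology of neural networks}\label{sec:thr}
We now fix a large $P$, let $n\to\infty$, and prove Theorem~\ref{thm}.
Propositions~\ref{prop:cav} and \ref{prop:fp} give
\begin{equation}\label{eq:S}
 \limsup_nS_n(c)/n\le\max(N-cH_0/2,\ \varepsilon_0)\qquad\text{for }|c-c_*|\le1 .
\end{equation}
Let $\eta_n(c)$ be the entropy of $d(x_1,x_2)$ given the parities and the data on all pairs other than
$\{1,2\}$. It is nonincreasing in $c$, and $\eta_n(0)=H_0$. Differentiating with respect to
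the edge probability gives
\begin{equation}\label{eq:der}
 S_n'(c)=-\frac{n-1}2\,\eta_n(c),\qquad S_n(0)=nN .
\end{equation}

\subsection{Below the threshold}
At $c_1=c_*-2\varepsilon_0/H_0$ the two terms in \eqref{eq:S} are equal. So
\eqref{eq:der} gives $\int_0^{c_1}(H_0-\eta_n)\,dc\to0$. The integrand is nonnegative and nondecreasing,
hence $\eta_n(c)\to H_0$ for every $c<c_1$.

Given only the parities, $d(x_1,x_2)$ has entropy $H_0$ and $\langle x_1,x_2\rangle$ has mean zero.
The pair $\{1,2\}$ is an edge with probability $c/n$. By Pinsker's inequality,
$\E[\langle x_1,x_2\rangle\mid\mathcal J]\to0$ in probability.

The posterior is invariant under permutations of the patterns. Therefore the matrix
$\Sigma_{ij}=\E[\xi_i^\mu\xi_j^\mu\mid\mathcal J]$ equals $\E[\langle x_i,x_j\rangle\mid\mathcal J]/P$,
and $\E\|\Sigma\|_F=o(n)$. For any unit vector $v$ computed from $\mathcal J$,
\[
 \E\langle v,\xi^\mu\rangle^2=\E\,v^T\Sigma v\le\E\|\Sigma\|_F=o(n).
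\]
This proves (i), for $\kappa$ small enough.

\subsection{Above the threshold}
Let $\bar S_n$ and $\bar\eta_n$ be defined like $S_n$ and $\eta_n$, but without revealing the parities.
The derivative formula in \eqref{eq:der} holds for them too, and $\bar\eta_n$ is nonincreasing.
The couplings determine the parities up to one bit per connected component. The expected number of
components is at most $(e^{-\Omega(c)}+o(1))n$. So \eqref{eq:S} gives
$\limsup\bar S_n(c_*)/n\le\varepsilon_1$, with $\varepsilon_1=e^{-\Omega(P/\ln P)}$.
Since $\bar S_n\ge0$, we get
\[
 \limsup_n\bar\eta_n(c)\le2\sqrt{\varepsilon_1}\qquad\text{for all }c\ge c_*+\sqrt{\varepsilon_1}.
\]
The configuration $\hat x$ is a sample from the posterior. Two independent samples from a distribution
differ with probability at most its entropy. Hence
\begin{equation}\label{eq:pairs}
 \limsup_n\Pb\big(\langle\hat x_1,\hat x_2\rangle\ne\langle x_1,x_2\rangle\big)\le2\sqrt{\varepsilon_1}.
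\end{equation}

It remains to pass from inner products to patterns. This is an elementary weak form of the
Friedgut--Kalai--Naor theorem \cite{FKN}, which plays a similar role in \cite{BMW}.

\begin{lemma}\label{lem:rigid}
Let $X,\hat X$ be jointly distributed, each uniform on $Q$. Put $M=\E\hat XX^T$ and
$\theta=P-\|M\|_F^2$. Then $\Pb(\hat X\ne\Pi X)\le100P\theta$ for some signed permutation $\Pi$.
\end{lemma}

\begin{proof}
Let $M_\mu$ be row $\mu$ of $M$, and put $\ell=M_\mu\cdot X$. The numbers
$\theta_\mu=1-|M_\mu|^2=\E(\hat X^\mu-\ell)^2$ are nonnegative and sum to $\theta$.
Since $|\ell|\le\sqrt P$,
\[
 2\Big(|M_\mu|^4-\sum_\nu M_{\mu\nu}^4\Big)=\mathrm{Var}(\ell^2)\le\E(\ell^2-1)^2\le4P\theta_\mu .
\]
So $\max_\nu|M_{\mu\nu}|\ge\sum_\nu M_{\mu\nu}^4\ge1-4P\theta_\mu$. We may assume $\theta\le1/(100P)$.
Then these maximal entries are at least $0.96$ in modulus. They lie in distinct columns, because
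each column has norm at most one. Their positions and signs define $\Pi$, and
$\Pb(\hat X\ne\Pi X)\le\sum_\mu2P\theta_\mu=2P\theta$.
\end{proof}

The $\hat x_i$, like the $x_i$, are marginally independent and uniform. So every subsequential limit in law of the
empirical distribution of $(x_i,\hat x_i)$ is almost surely a coupling as in the lemma. For two independent
draws from such a coupling,
\[
 2\theta=\E\big(\langle X,X'\rangle-\langle\hat X,\hat X'\rangle\big)^2
 \le4P^2\,\Pb\big(\langle X,X'\rangle\ne\langle\hat X,\hat X'\rangle\big).
\]
By \eqref{eq:pairs} and the lemma, the left side of \eqref{eq:all} is at most
$400P^3\sqrt{\varepsilon_1}$. This proves (ii), for $\kappa$ small enough.

\subsection{Other topologies}
Take any graph independent of the patterns, with expected mean degree $\bar c$. Given the graph, the
couplings have entropy at most $n\ln2+\bar c\,nH_0/2$: first specify the parities, then each distance.
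So the patterns have conditional entropy at least $n(N-\bar cH_0/2)$.

Suppose \eqref{eq:all} holds, and let $h$ be the binary entropy function. Specifying $\Pi$ costs $O(1)$.
Fano's inequality for each neuron then bounds the same entropy by
$n(h(\varepsilon)+\varepsilon P\ln2+o(1))$. For large $P$ this gives
$\bar c\ge c_*-P\varepsilon-o(1)$, which proves (iii).

\section{Conclusion and Discussions}\label{sec:dis}
We have located the threshold for retrieving the patterns of a sparse Hopfield network from its
couplings. At large mean degree $c$ one can retrieve $(\frac14+o(1))\,c\log_2c$ patterns simultaneously,
and with more patterns than that no single one can be retrieved even partially. By \eqref{eq:ks}, the
non-backtracking operator exposes fewer than $c$. For $c_*+\varepsilon<c<P$ the pattern eigenvalue is
hidden in the bulk, and yet the couplings determine almost every bit of every pattern.

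The result also bears on the problem of making a network sparse, considered in \cite{Zhang}.
Deleting edges of a random graph at random keeps all patterns retrievable down to mean degree
$c_*+\varepsilon$. By Theorem~\ref{thm}(iii), no rule that ignores the patterns does
appreciably better. Rules that inspect the couplings before deleting an edge are not covered by this bound.

Our estimator is an exhaustive search, and we do not know a polynomial-time method for $c<P$.
By analogy with block models \cite{Banks,AS}, we expect that none exists. The theorem says nothing about
whether the patterns attract Glauber dynamics. We have not made $P_0$ explicit, so
the smallest $P$ for which the non-backtracking threshold can be beaten remains open.
The same question for noisy or clipped synapses is also open, since our proof uses the exact values
of the couplings.

\end{document}
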